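\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\title[Characterising weak containment]{Signs, lifting, and weak containment for HLS groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Willett showed that a bundle of finite quotients of a free group can have equal maximal and reduced $C^*$-algebras, and asked for a groupoid theoretic characterisation of this equality. We give one for all such bundles: equality holds exactly when every signing of the Cayley graph of a finite fibre is almost a coboundary on later fibres. We also show that equality is equivalent to the local lifting property of the reduced $C^*$-algebra. The local lifting property forces equality even if the free group is replaced by an arbitrary residually finite group.
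\end{abstract}

\maketitle

\section{Introduction}

For a discrete group $\Gamma$, the equality $C^*_{\max}(\Gamma)=C^*_\red(\Gamma)$ can be recognised in several ways. By Hulanicki's theorem \cite{Hul} it amounts to amenability. By Kesten's theorem \cite{Kes} it can be read off from the spectra of random walks. By a recent theorem of Zhao, Dong and Tao \cite{ZDT} it holds exactly when $C^*_\red(\Gamma)$ has Kirchberg's local lifting property (LLP).

An \'etale groupoid $G$ is said to have \emph{weak containment} if $C^*_{\max}(G)=C^*_\red(G)$. This is still equivalent to amenability under exactness assumptions, by work of Matsumura \cite{Mat} and Kranz \cite{Kra}; see also the survey \cite{AD}, and the theorem of Fu, Li and Zhang on Roe algebras \cite{FLZ}. In general it is weaker. Willett \cite{Wil} found counterexamples among the groupoids of Higson, Lafforgue and Skandalis \cite{HLS}, and Alekseev and Finn-Sell \cite{AFS} derived principal ones from them. Willett then asked what weak containment does mean in terms of the groupoid \cite[Remark 3.4]{Wil}.

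We answer this for the class in which the question arose. Let $F$ be free on a finite non-empty set $S$, and let $(K_n)$ be a decreasing sequence of finite index normal subgroups with trivial intersection. The \emph{HLS groupoid} is the group bundle over $\N\cup\{\infty\}$ with fibre $\Gamma_n=F/K_n$ at $n$ and fibre $F$ at infinity. Willett showed that it has weak containment if $(K_n)$ is cofinal among all finite index subgroups, and that it does not if $(K_n)$ has property $(\tau)$. His criterion for the remaining sequences involves all unitary representations of $F$. Ours involves only signs on the edges of the fibres.

The Cayley graph of $\Gamma_n$ has edge set $E_n=S\times\Gamma_n$, where $(s,x)$ runs from $x$ to $sx$. Finite sets will carry their uniform probability measures. A \emph{signing} is a function $\sigma:E_n\to\{\pm1\}$ for some $n$, and we keep the name $\sigma$ for its pull-back to $E_m$ when $m\geq n$. Its \emph{frustration} and \emph{top eigenvalue} are
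\begin{align*}
\fr(\sigma)&=\inf_{m\geq n}\ \min_{f:\Gamma_m\to\{\pm1\}}\ \PP_{(s,x)\in E_m}\big(\sigma(s,x)\neq f(x)f(sx)\big),\\
\kappa(\sigma)&=\sup_{m\geq n}\ \max_{f:\Gamma_m\to\R,\ \E f^2=1}\ \E_{(s,x)\in E_m}\ \sigma(s,x)f(x)f(sx).
\end{align*}
Thus $\kappa(\sigma)$ is the top of the spectrum of the simple random walk on the later fibres, twisted by $\sigma$.

\begin{theorem}\label{main}
For an HLS groupoid $G$ of a finitely generated free group, the following are equivalent.
\begin{enumerate}[(i)]
\item $C^*_{\max}(G)=C^*_\red(G)$.
\item Every signing has top eigenvalue one.
\item Every signing has frustration zero.
\item The expected frustration of a uniformly random signing of $E_n$ tends to zero as $n\to\infty$.
\item $C^*_\red(G)$ has the local lifting property.
\item $C^*_\red(G)$ has the lifting property (LP).
\end{enumerate}
\end{theorem}

Condition (ii) is a signed form of Kesten's criterion. Condition (iv) reduces the question to the limit of one sequence of numbers. Conditions (v) and (vi) show that, within this class, weak containment depends only on the isomorphism type of $C^*_\red(G)$. They are handled by a result that makes no assumption on the group at infinity.

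\begin{theorem}\label{lift}
Let $G$ be an HLS groupoid of a countable residually finite group $\Gamma$. Then $C^*_\red(G)$ has the LLP if and only if $G$ has weak containment and $C^*_{\max}(\Gamma)$ has the LLP. The same is true with the LP in place of the LLP.
\end{theorem}

So the theorem of Zhao, Dong and Tao has an analogue for HLS groupoids, in which the conclusion is weak containment and cannot be improved to amenability.

\begin{remark}
We do not solve Willett's problem for arbitrary \'etale groupoids. In that generality we prove only a necessary condition, namely that all isotropy groups are sofic (Proposition \ref{sofic}).
\end{remark}

Several ingredients come from earlier work. Like Willett, we use the theorem of Lubotzky and Shalom that free groups have property FD \cite{LS}. Our approximate coverings are a case of weak containment of actions \cite{Kec,AE}, and passing from representations to actions by Gaussian processes is a standard device in that subject. Signings as a description of double covers are familiar from Bilu and Linial \cite{BL}, and we use the hyperplane rounding of Goemans and Williamson \cite{GW}. The proof of Theorem \ref{lift} adds Fell's absorption principle to a well-known argument with amenable traces (see \cite[Section 3.7]{BO} and \cite{Oza}). The closest earlier result is that of Ruan and Wiersma \cite{RW}, who showed that many exotic group $C^*$-algebras fail the LLP.

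Section \ref{results} proves both theorems. We first express weak containment through approximate coverings, then show that the errors in such a covering can be corrected using double covers alone, and finally treat the lifting properties. Section \ref{comments} contains the soficity result and some questions.

\section{Main results}\label{results}

We use the terminology of \cite[Section 2]{Wil}.

\begin{definition}
An \emph{approximated group} $(\Gamma,(K_n))$ is a countable group with a decreasing sequence of finite index normal subgroups whose intersection is trivial. Put $\Gamma_n=\Gamma/K_n$ and $\Gamma_\infty=\Gamma$, with quotient maps $\pi_n:\Gamma\to\Gamma_n$. The \emph{HLS groupoid} is the group bundle
$$
G=\bigsqcup_{n\in\N\cup\{\infty\}}\{n\}\times\Gamma_n.
$$
Points over $\N$ are isolated, and the sets $\{(n,\pi_n(g))\mid N<n\leq\infty\}$ form a neighbourhood base at $(\infty,g)$.
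\end{definition}

Write $\lambda_n$ for the representation of $\Gamma$ on $\ell^2(\Gamma_n)$ by left translation. For $g\in\Gamma$, let $\hat g\in C_c(G)$ be the characteristic function of $\{(n,\pi_n(g))\mid n\leq\infty\}$. The algebra $C^*_\red(G)$ acts faithfully on $\bigoplus_{n\leq\infty}\ell^2(\Gamma_n)$, and $\hat g$ acts there as $\bigoplus_n\lambda_n(g)$.

Positive definite functions will always take the value one at the identity. We call one \emph{periodic} if it factors through $\Gamma_n$ for some finite $n$. The following restates \cite[Lemma 2.7]{Wil}.

\begin{lemma}\label{basic}
The following are equivalent.
\begin{enumerate}[(i)]
\item $G$ has weak containment.
\item $\|a\|_{\max}=\sup_{n\leq\infty}\|\lambda_n(a)\|$ for all $a\in\C[\Gamma]$.
\item Every positive definite function on $\Gamma$ is a pointwise limit of periodic ones.
\end{enumerate}
\end{lemma}

\begin{proof}
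The equivalence of (i) and (ii) is the cited lemma. The characteristic functions of the $K_n$ converge to that of the identity, so the index $n=\infty$ can be left out of (ii). Hence (ii) says that every unitary representation is weakly contained in $\bigoplus_{n\in\N}\lambda_n$. Since the $K_n$ decrease, the convex combinations of positive definite functions associated to the $\lambda_n$, $n\in\N$, are exactly the periodic ones.
\end{proof}

The next definition gives a combinatorial meaning to the approximation of representations with finite image. For now $\Gamma$ need not be free.

\begin{definition}
Let $\Gamma$ be generated by a finite set $S$, and put $E_n=S\times\Gamma_n$. Let $\theta:\Gamma\to Q$ be a homomorphism to a finite group. The \emph{error} of a function $c:\Gamma_n\to Q$ is
$$
e_c:E_n\to Q,\qquad e_c(s,x)=c(sx)^{-1}\theta(s)c(x).
$$
We say that $\theta$ is \emph{almost covered} if for every $\epsilon>0$ there are $n\in\N$ and $c:\Gamma_n\to Q$ with $\PP(e_c\neq1)<\epsilon$.
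\end{definition}

This property does not change if $Q$ is enlarged to a finite group $Q'$. Indeed, a choice of coset representatives gives a map $r:Q'\to Q$ with $r(qa)=q\,r(a)$ for $q\in Q$ and $a\in Q'$. If $c$ takes values in $Q'$, then $e_{r\circ c}$ is trivial wherever $e_c$ is.

Recall that $\Gamma$ has \emph{property FD} if every positive definite function on $\Gamma$ is a pointwise limit of ones that factor through finite quotients.

\begin{lemma}\label{cover}
Suppose that $\Gamma$ is finitely generated. Then $G$ has weak containment if and only if $\Gamma$ has property FD and every homomorphism from $\Gamma$ to a finite group is almost covered.
\end{lemma}

\begin{proof}
Assume weak containment. Property FD follows from Lemma \ref{basic}. Let $\theta:\Gamma\to Q$ be given. We may assume it is onto, and we choose $g_q\in\theta^{-1}(q)$ for each $q\in Q$. By Lemma \ref{basic} there are periodic positive definite functions $\phi_i$ converging pointwise to the characteristic function of $\ker\theta$. Taking real parts, we may assume they are real. Say $\phi_i$ factors through $\Gamma_{n_i}$, and let $(\zeta(x))_{x\in\Gamma_{n_i}}$ be a centred real Gaussian process with covariance $\E\,\zeta(x)\zeta(y)=\phi_i(xy^{-1})$. Let $c(x)$ be the element $q\in Q$ that maximises $\zeta(g_q^{-1}x)$, with ties broken by a fixed ordering of $Q$.

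Fix an edge $(s,x)$, and define random vectors $\xi,\xi'\in\R^Q$ by
$$
\xi_q=\zeta(g_q^{-1}x),\qquad \xi'_q=\zeta\big(g_{\theta(s)q}^{-1}\,sx\big).
$$
If $\xi$ and $\xi'$ each have a unique largest coordinate, and these have the same index, then $c(sx)=\theta(s)c(x)$. This is an open condition on $(\xi,\xi')$. The law of $(\xi,\xi')$ does not depend on $x$. Both $g_q^{-1}$ and $g_{\theta(s)q}^{-1}s$ are sent to $q^{-1}$ by $\theta$. Hence, as $i\to\infty$, this law converges to that of $(\gamma,\gamma)$, where $\gamma$ is a standard Gaussian vector in $\R^Q$. The open condition holds almost surely for the limit law. So the expected proportion of edges with $e_c\neq1$ tends to zero, and $\theta$ is almost covered.

Conversely, by property FD and Lemma \ref{basic} it suffices to approximate a function $\phi(g)=\langle u(\theta(g))\eta,\eta\rangle$, where $\theta:\Gamma\to Q$ is a finite quotient, $u$ is a unitary representation of $Q$, and $\eta$ is a unit vector. Choose $c:\Gamma_n\to Q$ with $\PP(e_c\neq1)<\epsilon$, and put
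$$
\psi(g)=\E_{x\in\Gamma_n}\big\langle u(c(x)^{-1})\eta,\ u(c(gx)^{-1})\eta\big\rangle .
$$
This is a diagonal coefficient of a multiple of $\lambda_n$, so it is periodic and positive definite. If $g$ has word length $\ell$, then $c(gx)=\theta(g)c(x)$ outside a set of measure at most $\ell|S|\epsilon$. Therefore $|\psi(g)-\phi(g)|\leq2\ell|S|\epsilon$.
\end{proof}

In the next three lemmas $\Gamma=F$ is free on $S$. The minimum in the definition of $\fr(\sigma)$ does not increase with $m$. It follows that frustration is unchanged by pulling a signing back to a later fibre, and that
\begin{equation}\label{subadd}
\fr(\sigma\tau)\leq\fr(\sigma)+\fr(\tau).
\end{equation}

The central step is the reduction from all finite covers to double covers. A double cover can remove one transposition from the error on any prescribed set of edges, at the price of conjugating the errors. We therefore measure errors by a conjugation invariant length.

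\begin{lemma}\label{double}
Every homomorphism from $F$ to a finite group is almost covered if and only if every signing has frustration zero.
\end{lemma}

\begin{proof}
Suppose that every signing has frustration zero. It suffices to treat a homomorphism $\theta:F\to\Sym(k)$ with $k\geq2$. For $a\in\Sym(k)$, let $|a|$ be the least number of transpositions whose product is $a$. This length is conjugation invariant and less than $k$. Multiplying by a transposition changes it by at most one, and if $a\neq1$ then $|ta|=|a|-1$ for some transposition $t$. For $c:\Gamma_n\to\Sym(k)$ put
$$
\mathcal E(c)=\E_{(s,x)\in E_n}|e_c(s,x)|,
$$
and let $\mathcal E_*$ be the infimum of $\mathcal E(c)$ over all $n$ and $c$. As $\PP(e_c\neq1)\leq\mathcal E(c)$, we must show that $\mathcal E_*=0$.

Fix $n$ and $c$. For a transposition $t$, let $B_t$ be the set of edges on which $|te_c|=|e_c|-1$. These sets cover $\{e_c\neq1\}$, which has measure at least $\mathcal E(c)/k$, and there are fewer than $k^2$ of them. So we can fix $t$ with
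$$
\PP(B_t)\geq k^{-3}\mathcal E(c).
$$
Let $\sigma$ be the signing that equals $-1$ exactly on $B_t$. Given $\epsilon>0$, choose $m\geq n$ and $f:\Gamma_m\to\{\pm1\}$ such that $\sigma(s,x)=f(x)f(sx)$ outside a set $D\subseteq E_m$ of measure less than $\epsilon$. Pull $c$ and $B_t$ back to level $m$, which changes neither $\mathcal E(c)$ nor $\PP(B_t)$, and define
$$
c'(x)=\begin{cases}c(x)&\text{if }f(x)=1,\\ c(x)t&\text{if }f(x)=-1.\end{cases}
$$
If $f(x)=f(sx)$, then $e_{c'}(s,x)$ is $e_c(s,x)$ or $te_c(s,x)t$, and has length $|e_c(s,x)|$. Otherwise it is $te_c(s,x)$ or $e_c(s,x)t$, and has length $|te_c(s,x)|$. Thus $|e_{c'}|=|e_c|-1_{B_t}$ outside $D$, while $|e_{c'}|\leq|e_c|+1$ on $D$. Averaging gives
$$
\mathcal E_*\leq\mathcal E(c')\leq(1-k^{-3})\,\mathcal E(c)+2\epsilon .
$$
Since $c$ and $\epsilon$ were arbitrary, $\mathcal E_*\leq(1-k^{-3})\mathcal E_*$, and so $\mathcal E_*=0$.

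For the converse, let $\sigma$ be a signing of $E_n$ and put $Y=\Gamma_n\times\{\pm1\}$. As $F$ is free, the formula
$$
\theta(s)(y,\delta)=(sy,\sigma(s,y)\delta)
$$
defines a homomorphism $\theta:F\to\Sym(Y)$. Choose $c:\Gamma_m\to\Sym(Y)$ with $\PP(e_c\neq1)<\epsilon$; after pulling back we may assume $m\geq n$. Fix a linear order on $Y$. For $x\in\Gamma_m$ with image $\bar x\in\Gamma_n$, let $f(x)$ be the sign $\delta$ for which $c(x)^{-1}(\bar x,\delta)$ precedes $c(x)^{-1}(\bar x,-\delta)$. If $e_c(s,x)=1$, then
$$
c(sx)^{-1}\big(s\bar x,\sigma(s,x)\delta\big)=c(x)^{-1}(\bar x,\delta)\qquad(\delta=\pm1),
$$
and hence $f(sx)=\sigma(s,x)f(x)$. This shows that $\fr(\sigma)<\epsilon$.
\end{proof}

\begin{lemma}\label{kesten}
A signing has frustration zero if and only if it has top eigenvalue one.
\end{lemma}

\begin{proof}
Let $\sigma$ be a signing of $E_n$. Testing on $\{\pm1\}$-valued functions gives $1-2\fr(\sigma)\leq\kappa(\sigma)\leq1$, which proves one direction.

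Suppose that $\kappa(\sigma)=1$, and let $\epsilon>0$. There are $m\geq n$ and $f:\Gamma_m\to\R$ with
$$
\E f^2=1,\qquad \E\big(f(sx)-\sigma(s,x)f(x)\big)^2\leq\epsilon^2 .
$$
Let $K=K_n/K_m$, and give $\R^K$ the inner product of the uniform probability measure. Put $v(x)=(f(xk))_{k\in K}$. The numbers $\|v(x)\|$ and $\|v(sx)-\sigma(s,x)v(x)\|$ depend on $x$ only through its image in $\Gamma_n$. Their mean squares are $1$ and at most $\epsilon^2$ respectively. Hence, on \emph{every} edge,
$$
\|v(sx)-\sigma(s,x)v(x)\|\leq\epsilon':=\epsilon|E_n|^{1/2}.
$$
Some $v(x)$ has norm at least one, and the Cayley graph of $\Gamma_n$ is connected. So $\|v(x)\|\geq1-|\Gamma_n|\epsilon'$ for all $x$. As $n$ is fixed, the angle between $v(sx)$ and $\sigma(s,x)v(x)$ tends to zero with $\epsilon$, uniformly over all edges.

Let $\gamma$ be a standard Gaussian vector in $\R^K$, and let $h(x)$ be the sign of $\langle\gamma,v(x)\rangle$. The probability that $h(sx)\neq\sigma(s,x)h(x)$ is that angle divided by $\pi$. Averaging over the edges and letting $\epsilon\to0$ gives $\fr(\sigma)=0$.
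\end{proof}

\begin{lemma}\label{random}
Let $b_n$ be the expected frustration of a uniformly random signing of $E_n$. Then $\fr(\sigma)\leq2\liminf_nb_n$ for every signing $\sigma$.
\end{lemma}

\begin{proof}
For large $n$, regard $\sigma$ as a signing of $E_n$. If $\tau$ is a uniformly random signing of $E_n$, then so is $\sigma\tau$. By \eqref{subadd} we have $\fr(\sigma)\leq\fr(\sigma\tau)+\fr(\tau)$. Now take expectations.
\end{proof}

We turn to lifting, and again allow any approximated group. A unital $C^*$-algebra $A$ has the \emph{LP} if every unital completely positive (ucp) map from $A$ to a quotient $B/J$ has a ucp lift to $B$. It has the \emph{LLP} if such lifts exist on each finite-dimensional operator subsystem of $A$. We use the following standard facts.
\begin{itemize}
\item $A$ has the LLP if and only if $A\otimes_{\max}\mathcal B(H)=A\otimes_{\min}\mathcal B(H)$ for separable Hilbert spaces $H$. Maximal $C^*$-algebras of countable free groups have the LP. Both results are due to Kirchberg; see \cite{Kir} and \cite[Chapter 13]{BO}.
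\item The liftable ucp maps from a separable operator system to $B/J$ form a point-norm closed set. This is due to Arveson; see \cite[Appendix C]{BO}.
\item Both properties hold for finite-dimensional algebras and pass to finite direct sums.
\end{itemize}

\begin{lemma}\label{llpwc}
If $C^*_\red(G)$ has the LLP, then $G$ has weak containment.
\end{lemma}

\begin{proof}
Put $A=C^*_\red(G)$ and $H=\bigoplus_{n\in\N}\ell^2(\Gamma_n)$, and let $v_g=\bigoplus_{n\in\N}\lambda_n(g)$. Let $\rho$ be the right regular representation of $\Gamma$.

There is a ucp map
$$
\Phi:\mathcal B(H)\to\rho(\Gamma)'',\qquad \Phi(v_g)=\rho(g).
$$
To construct it, compress to the block diagonal $\prod_n\mathcal B(\ell^2(\Gamma_n))$ and pass to a tracial ultraproduct along a free ultrafilter. For $g\neq e$ the image of $v_g$ has trace zero, because $g\notin K_n$ for large $n$. So the images of the $v_g$ generate a von Neumann algebra isomorphic to $\rho(\Gamma)''$, with $v_g$ corresponding to $\rho(g)$. Finally, apply the trace preserving conditional expectation onto this subalgebra.

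Let $u$ be any unitary representation of $\Gamma$, on a Hilbert space $H_u$. By Fell's absorption principle, $u\otimes\lambda_\infty$ is a multiple of $\lambda_\infty$. Composing it with the quotient map $A\to C^*_\red(\Gamma)$ gives a representation $\pi$ of $A$ with $\pi(\hat g)=u(g)\otimes\lambda_\infty(g)$. The ranges of $\pi$ and $1\otimes\Phi$ commute, so they define a ucp map
$$
\Psi:A\otimes_{\max}\mathcal B(H)\to\mathcal B(H_u\otimes\ell^2(\Gamma)),\qquad
\Psi(\hat g\otimes v_g)=u(g)\otimes\lambda_\infty(g)\rho(g).
$$

Given $a=\sum_ga_gg\in\C[\Gamma]$, put $z=\sum_ga_g\,\hat g\otimes v_g$. Each $\lambda_\infty(g)\rho(g)$ fixes $\delta_e$, so $\Psi(z)$ restricts to $u(a)$ on $H_u\otimes\delta_e$. Using the LLP,
$$
\|u(a)\|\leq\|z\|_{\max}=\|z\|_{\min}=\sup_{m\leq\infty,\ n\in\N}\|(\lambda_m\otimes\lambda_n)(a)\|.
$$
Since the $K_n$ decrease, the absorption principle for the group $\Gamma_{\max(m,n)}$ shows that $\lambda_m\otimes\lambda_n$ is a multiple of $\lambda_{\max(m,n)}$. Therefore $\|u(a)\|\leq\sup_{n\leq\infty}\|\lambda_n(a)\|$. As $u$ was arbitrary, Lemma \ref{basic} applies.
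\end{proof}

\begin{lemma}\label{maxlift}
$C^*_{\max}(G)$ has the LLP, or the LP, if and only if $C^*_{\max}(\Gamma)$ has the same property.
\end{lemma}

\begin{proof}
Restriction to the fibre at infinity gives a unital $*$-homomorphism from $C^*_{\max}(G)$ to $C^*_{\max}(\Gamma)$, which is split by $g\mapsto\hat g$. So either property passes from the first algebra to the second.

For the other direction, let
$$
D_N=\Big(\bigoplus_{n\leq N}\C[\Gamma_n]\Big)\oplus C^*_{\max}(\Gamma),
$$
and let $\alpha_N:C^*_{\max}(G)\to D_N$ be given by restriction to these fibres. Let $p_N\in C_c(G)$ be the central projection supported on the units over $\{n\mid N<n\leq\infty\}$. Define a unital $*$-homomorphism $\beta_N:D_N\to C^*_{\max}(G)$ by including the finite fibres and sending $g\in\Gamma$ to $p_N\hat g$. The composition $\beta_N\alpha_N$ fixes every $\hat g$, and for large $N$ it fixes any given function supported over finitely many points of $\N$. These elements span a dense subspace, so $\beta_N\alpha_N$ converges to the identity in the point-norm topology.

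Thus every ucp map on $C^*_{\max}(G)$ is a point-norm limit of ucp maps that factor through the $D_N$. If $C^*_{\max}(\Gamma)$ has the LLP or the LP, then so does each $D_N$, and Arveson's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
The LP implies the LLP, so either property of $C^*_\red(G)$ gives weak containment by Lemma \ref{llpwc}. Once the two $C^*$-algebras of $G$ agree, the statement is Lemma \ref{maxlift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $F$ has property FD \cite[Theorem 2.2]{LS}. Hence Lemmas \ref{cover} and \ref{double} show that (i) and (iii) are equivalent. Lemma \ref{kesten} shows that (ii) and (iii) are equivalent. Clearly (iii) implies (iv), and the converse is Lemma \ref{random}. Since $C^*_{\max}(F)$ has the LP, Theorem \ref{lift} shows that (i), (v) and (vi) are equivalent.
\end{proof}

We finish the section by applying the criteria to some sequences.

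\begin{remarks}
Let $F$ be free of finite rank at least two.
\begin{enumerate}
\item Choose integers $q_n\geq2$, and put $K_1=F$ and $K_{n+1}=[K_n,K_n]K_n^{q_n}$. Each $K_{n+1}$ is a proper characteristic subgroup of finite index in $K_n$, so the intersection is trivial by a classical theorem of Levi. If the $q_n$ are unbounded, or infinitely often even, then $G$ has weak containment.

To see this, regard a signing $\sigma$ as defined on $E_n$ for a large $n$. Choose $q_n$-th roots of unity $w(s,x)$ with $\operatorname{Re}(\sigma w)\geq\cos(\pi/q_n)$, taking $w=\sigma$ if $q_n$ is even. Multiplying $w$ along loops gives a character of $K_n$ that is trivial on $K_{n+1}$. So $w(s,x)=f(sx)\overline{f(x)}$ for some function $f$ of modulus one on $\Gamma_{n+1}$. Testing on the real and imaginary parts of $f$ gives $\kappa(\sigma)\geq\cos(\pi/q_n)$, and $\kappa(\sigma)=1$ in the even case.

These sequences can be far from cofinal. For example, if the $q_n$ are distinct odd primes, then all the finite fibres are solvable of odd order.

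\item If $(K_n)$ has property $(\tau)$, as does the congruence sequence in \cite[Remarks 2.9]{Wil}, then weak containment fails. By Theorem \ref{main}, the failure is witnessed by a single signing, and $C^*_\red(G)$ does not have the LLP.

\item Property $(\tau)$ is not the only obstruction. Let $(K_n)$ have property $(\tau)$, and put $L_n=K_n\cap[F,F]F^{n!}$. The sequence $(L_n)$ does not have property $(\tau)$, because of its large abelian quotients. The irreducible representations of $F/L_n$ have the form $\pi\otimes\chi$, where $\pi$ factors through $F/K_n$ and $\chi$ is a character.

Suppose that $(L_n)$ gave weak containment. Then every irreducible $u$ would be a Fell limit of such representations $\pi_i\otimes\chi_i$. Passing to a subnet with $\chi_i\to\chi$, we find that $u\otimes\bar\chi$, and hence $u\otimes\bar u$, is weakly contained in $\bigoplus_n\ell^2(F/K_n)$. Now take $u$ irreducible of dimension two, with the generators close to the identity. The complement of the invariant line in $u\otimes\bar u$ has no non-zero invariant vectors, and all its unit vectors are nearly invariant. This contradicts property $(\tau)$ for $(K_n)$.
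\end{enumerate}
\end{remarks}

\section{Concluding remarks}\label{comments}

In Lemma \ref{cover}, weak containment produces finite combinatorial models. Part of this survives for every \'etale groupoid.

\begin{proposition}\label{sofic}
Let $G$ be a locally compact, Hausdorff, \'etale groupoid with weak containment. Then every isotropy group of $G$ is sofic.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the isotropy group at a unit $x$, and let $E\subseteq\Lambda$ be a finite set containing $x$. Choose pairwise disjoint open bisections $B_g\ni g$ for $g\in E^2$. For $z\in G$ with $r(z)\in s(B_g)$, let $g\cdot z$ be the unique element of $B_gz$. The map $z\mapsto g\cdot z$ is injective. There is an open neighbourhood $U$ of $x$ such that, for $g,h\in E$ and $r(z)\in U$, the elements $g\cdot(h\cdot z)$ and $(gh)\cdot z$ are defined and equal. For $g\in E$, choose $a_g\in C_c(G)$ supported in $B_g\cap s^{-1}(U)\cap r^{-1}(U)$, with $0\leq a_g\leq1$ and $a_g(g)=1$.

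The formula $a\mapsto\sum_{g\in\Lambda}a(g)$ gives a vector state for the representation of $C_c(G)$ on $\ell^2$ of the orbit of $x$. It takes the value one on each $a_g$. By weak containment, it is a limit of vector states for the regular representation on $\ell^2(G,\ell^2(\N))$. So for $0<\epsilon<1$ there is a unit vector $\xi$ there with $|\langle a_g\xi,\xi\rangle|>1-\epsilon$ for all $g\in E$.

Put $\eta(z)=\|\xi(z)\|$ if $r(z)\in U$, and $\eta(z)=0$ otherwise. Write $g\eta$ for the push-forward of $\eta$ under $z\mapsto g\cdot z$. Then $\langle g\eta,\eta\rangle>1-\epsilon$, so
$$
\|\eta^2\|_1>1-\epsilon,\qquad \|(g\eta)^2-\eta^2\|_1\leq2\sqrt{2\epsilon}\quad(g\in E).
$$
Decomposing $\eta^2$ into its level sets yields a finite non-empty set $T\subseteq r^{-1}(U)$ with
$$
\sum_{g\in E}|(g\cdot T)\,\triangle\,T|\leq\frac{2|E|\sqrt{2\epsilon}}{1-\epsilon}\,|T|.
$$
Extend each partial bijection $z\mapsto g\cdot z$ of $T$ to a permutation of $T$. Outside a proportion of $T$ that tends to zero with $\epsilon$, these permutations respect all products within $E$, and they are pairwise different at each point because the $B_g$ are disjoint. This is a sofic approximation of $\Lambda$.
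\end{proof}

The proposition is a real restriction, as non-sofic groups are now known to exist; see for example \cite{ST} and its references.

\begin{remark}
Property FD and the LLP of $C^*_{\max}(\Gamma)$ are studied side by side by Fournier-Facio and Willett \cite{FFW}, who combine them to prove stability results. Let $\Gamma$ be finitely generated and residually finite, and let $(K_n)$ be cofinal. Theorem \ref{lift} and Lemma \ref{basic} then show that the conjunction of these two properties is a single one, the LLP of $C^*_\red(G)$.
\end{remark}

\begin{remark}
If $\Gamma$ contains $F_2$, then $C^*_\red(G)$ cannot have both the LLP and Lance's weak expectation property. Indeed, by Lemma \ref{llpwc} and the splitting in Lemma \ref{maxlift}, the identity map of $C^*_{\max}(F_2)$ would factor through $C^*_\red(G)$ by ucp maps. Then $C^*_{\max}(F_2)$ would have the weak expectation property, which is ruled out by \cite{Kir} and \cite{MIP}.
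\end{remark}

\begin{remark}
We have not been able to answer the following questions.
\begin{enumerate}[(i)]
\item Does the LLP of $C^*_\red(G)$ imply weak containment for every \'etale groupoid? Our proof uses that the regular representations of the fibres absorb one another under tensor products.
\item Is there a non-amenable \'etale groupoid with weak containment whose $C^*$-algebra has the weak expectation property?
\item Can an infinite group with property (T) be an isotropy group of an \'etale groupoid with weak containment? For HLS groupoids this is the question of Lubotzky and Shalom \cite[Question 6.5]{LS} on property FD.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{AE} M.~Ab\'ert and G.~Elek. Dynamical properties of profinite actions. \emph{Ergodic Theory Dynam. Systems} 32 (2012).

\bibitem{AFS} V.~Alekseev and M.~Finn-Sell. Non-amenable principal groupoids with weak containment. arXiv:1606.07499.

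\bibitem{AD} C.~Anantharaman-Delaroche. Amenability, exactness and weak containment property for groupoids. arXiv:2306.17613.

\bibitem{BL} Y.~Bilu and N.~Linial. Lifts, discrepancy and nearly optimal spectral gap. \emph{Combinatorica} 26 (2006).

\bibitem{BO} N.~Brown and N.~Ozawa. \emph{$C^*$-algebras and finite-dimensional approximations}. Graduate Studies in Mathematics 88, American Mathematical Society, 2008.

\bibitem{FFW} F.~Fournier-Facio and R.~Willett. The local lifting property, property FD, and stability of approximate representations. arXiv:2603.18456.

\bibitem{FLZ} B.~Fu, K.~Li and J.~Zhang. Quasi-locality and weak containment for Roe algebras. arXiv:2611.21255.

\bibitem{GW} M.~Goemans and D.~Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. \emph{J. ACM} 42 (1995).

\bibitem{HLS} N.~Higson, V.~Lafforgue and G.~Skandalis. Counterexamples to the Baum--Connes conjecture. \emph{Geom. Funct. Anal.} 12 (2002).

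\bibitem{Hul} A.~Hulanicki. Means and F{\o}lner condition on locally compact groups. \emph{Studia Math.} 27 (1966).

\bibitem{MIP} Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright and H.~Yuen. $\mathrm{MIP}^*=\mathrm{RE}$. arXiv:2001.04383.

\bibitem{Kec} A.~Kechris. Weak containment in the space of actions of a free group. \emph{Israel J. Math.} 189 (2012).

\bibitem{Kes} H.~Kesten. Full Banach mean values on countable groups. \emph{Math. Scand.} 7 (1959).

\bibitem{Kir} E.~Kirchberg. On non-semisplit extensions, tensor products and exactness of group $C^*$-algebras. \emph{Invent. Math.} 112 (1993).

\bibitem{Kra} J.~Kranz. The weak containment problem for \'etale groupoids which are strongly amenable at infinity. arXiv:2011.13852.

\bibitem{LS} A.~Lubotzky and Y.~Shalom. Finite representations in the unitary dual and Ramanujan groups. In \emph{Discrete geometric analysis}, Contemp. Math. 347, 2004.

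\bibitem{Mat} M.~Matsumura. A characterization of amenability of group actions on $C^*$-algebras. \emph{J. Operator Theory} 72 (2014).

\bibitem{Oza} N.~Ozawa. About the QWEP conjecture. \emph{Internat. J. Math.} 15 (2004).

\bibitem{RW} Z.-J.~Ruan and M.~Wiersma. On exotic group $C^*$-algebras. arXiv:1505.00805.

\bibitem{ST} H.~Sandhu and A.~Thom. An example of a non-sofic hyperbolic group. arXiv:2610.24836.

\bibitem{Wil} R.~Willett. A non-amenable groupoid whose maximal and reduced $C^*$-algebras are the same. \emph{M\"unster J. Math.} 8 (2015).

\bibitem{ZDT} Y.~Zhao, Z.~Dong and J.~Tao. LLP and WEP for reduced group $C^*$-algebras. arXiv:2612.43508.

\end{thebibliography}

\end{document}
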